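# Coding Against a Myopic Gaussian Jammer with a Limited Key: Short-Key Capacity and the Minimum Key Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sender and a receiver share a secret key and communicate against a power-limited jammer, which sees the whole codeword through Gaussian noise before it acts. The capacity $C_{\mathsf{my}}$ with an unlimited key is known. For a limited key, the bounds of Zhang, Vatedka, Jaggi and Sarwate leave a gap whenever $C_{\mathsf{om}}<C_{\mathsf{my}}<C_{\mathsf J}$. Here $C_{\mathsf{om}}$ is the keyed capacity against a jammer with a noiseless view, and $C_{\mathsf J}$ is the capacity of the jammer's observation channel. We settle two questions in this region. First, if the codeword is a function of the message and a key of sublinear length, the capacity is exactly $C_{\mathsf{om}}$. This determines the short-key capacity for all parameters and shows that it is discontinuous. Second, the least key rate that attains $C_{\mathsf{my}}$ is exactly $C_{\mathsf J}-C_{\mathsf{my}}$, even if the sender has unlimited private randomness. We also show that every positive key rate improves on $C_{\mathsf{om}}$, and that private randomness can raise the short-key capacity from zero to a positive value. All results allow Gaussian noise at the receiver.

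## I. Introduction

The arbitrarily varying channel was introduced by Blackwell, Breiman and Thomasian [1], whose codes use a secret key shared by the sender and the receiver. Ahlswede [2] showed that $O(\log n)$ key bits suffice at blocklength $n$ when the jammer does not see the codeword. The Gaussian version of this blind jammer was treated in [3], [4]. Langberg [5] showed that $O(\log n)$ bits also suffice against a bit-flipping jammer that sees the codeword exactly. At both extremes, therefore, the key has rate zero.

Between the extremes lies the *myopic* jammer, which sees a noisy copy of the codeword. Its Gaussian form is an operational version of correlated jamming [6], and Sarwate [7] found its capacity with an unlimited key. Dey, Jaggi and Langberg [8] showed for discrete channels that a sufficiently noisy view can be worthless to the jammer.

Zhang, Vatedka, Jaggi and Sarwate [9] studied the Gaussian case with a key of rate $R_{\mathsf K}$ and no receiver noise. They proved that $C_{\mathsf{my}}$ is achievable if $C_{\mathsf{my}}+R_{\mathsf K}>C_{\mathsf J}$, and that $C_{\mathsf{om}}$ is always achievable with a logarithmic key. Their converse for keyed codes is $C_{\mathsf{my}}$, whatever the key length. Two questions thus remained when $C_{\mathsf{om}}<C_{\mathsf{my}}<C_{\mathsf J}$: what is the capacity with a short key, and is a key of linear length really needed to reach $C_{\mathsf{my}}$? To our knowledge, the bounds in [9] are the best previous results on both.

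Our approach comes from a secrecy problem with no jammer. Yu, Li and Li [10] encrypt a Gaussian source by one of exponentially many random orthogonal transforms, selected by the key. They show that a wiretapper with a noisy view has essentially two options: pay the key rate and proceed as a legitimate receiver would, or treat the transform as completely random. Their proof follows Schieler and Cuff [11]. It writes the wiretapper's posterior as a sum over keys, and applies a doubly exponential tail bound simultaneously to a net of the wiretapper's possible outputs. We apply this argument with jamming vectors in place of reconstructions. We then show that the option of paying for the key is available against every reliable code.

### A. Contributions

1. We determine, for all channel parameters, the capacity of codes that are deterministic given a sublinear key (Theorem 3). It is $C_{\mathsf{my}}$ if $C_{\mathsf{my}}\ge C_{\mathsf J}$, and $C_{\mathsf{om}}$ otherwise.
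2. We determine, for all parameters and all encoders, the minimum key rate that attains $C_{\mathsf{my}}$ (Theorem 6). In the region left open in [9] it is $C_{\mathsf J}-C_{\mathsf{my}}>0$.
3. We give a two-layer scheme that beats $C_{\mathsf{om}}$ in this region at every positive key rate (Theorem 1), and an outer bound that depends on the key rate (Theorem 2).
4. We show that a stochastic encoder with a logarithmic key achieves a positive rate whenever $C_{\mathsf{my}}>0$ (Theorem 4).

The achievability halves of items 1 and 2, without receiver noise, are due to [9]. The converses are new. Their starting point is an observation made for keyless binary codes in [8]: a jammer can decode if it can make the receiver's channel worse than its own. To handle a key and private randomness we replace decoding by estimation. This uses a tradeoff between rate and mean-square error of the kind studied by Bustin and Shamai [12].

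Section II states the problem. Sections III and IV treat deterministic and stochastic encoders, each giving a scheme and then an outer bound. Section V concludes, and the longer proofs are in the appendices.

## II. Problem Formulation

### A. Problem setup

Fix $P,N,\sigma^2>0$ and $\tau^2\ge0$. Logarithms are natural, $|\cdot|$ is the Euclidean norm on $\mathbb R^n$, and $h$ denotes differential entropy. The message $M$ and the key $K$ are independent and uniform on finite sets $\mathcal M$ and $\mathcal K$.

**Definition 1.** A code consists of an encoder that maps $(M,K)$ to $X\in\mathbb R^n$ with $|X|^2\le nP$, and a decoder that estimates $M$ from $(Y,K)$. The code is *deterministic* if $X$ is a function of $(M,K)$. It is *stochastic* if the encoder may also use private randomness.

The jammer knows the code and observes $Z=X+W_1$. From $Z$ it chooses, possibly at random, a vector $S$ with $|S|^2\le nN$. The receiver observes

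$$Y=X+S+W_2 .$$

The noises $W_1\sim\mathcal N(0,\sigma^2I)$ and $W_2\sim\mathcal N(0,\tau^2I)$ are independent of each other and of all other sources of randomness. The error of a code is the supremum over jammers of the average error probability. The model of [9] is the case $\tau=0$.

**Definition 2.** A pair $(R,R_{\mathsf K})$ is achievable if there are codes with vanishing error such that $\liminf\frac1n\log|\mathcal M|\ge R$ and $\limsup\frac1n\log|\mathcal K|\le R_{\mathsf K}$. The largest achievable $R$ is denoted by $C_{\mathsf d}(R_{\mathsf K})$ for deterministic codes and by $C_{\mathsf s}(R_{\mathsf K})$ for stochastic codes.

The set of achievable pairs is closed, by a diagonal argument. Note that $R_{\mathsf K}=0$ permits $o(n)$ key bits.

### B. Three reference rates

Put

$$\alpha=\sqrt{\frac N{P+\sigma^2}},\qquad \nu(a)=\frac{N+\tau^2-a^2P}{(1-a)^2}.$$

A jammer that sends $-aZ$ and spends its remaining power on independent noise creates a Gaussian channel with noise variance $\nu(a)$. Define

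$$\nu_{\mathsf{my}}=\sup_{0\le a<\min\{1,\alpha\}}\nu(a),\qquad \nu_{\mathsf{om}}=\sup_{0\le a<\min\{1,\sqrt{N/P}\}}\nu(a),$$

which may be infinite, and

$$C_{\mathsf{my}}=\tfrac12\log\Big(1+\frac P{\nu_{\mathsf{my}}}\Big),\quad C_{\mathsf{om}}=\tfrac12\log\Big(1+\frac P{\nu_{\mathsf{om}}}\Big),\quad C_{\mathsf J}=\tfrac12\log\Big(1+\frac P{\sigma^2}\Big).$$

Then $C_{\mathsf{my}}>0$ if and only if $N<P+\sigma^2$. Since $\nu'(a)=2(N+\tau^2-aP)/(1-a)^3$,

$$C_{\mathsf{om}}<C_{\mathsf{my}}\iff \alpha<1\ \text{ and }\ \alpha P<N+\tau^2, \tag{1}$$

and in that case $\nu_{\mathsf{my}}=\nu(\alpha)$.

We call the parameters *critical* if $C_{\mathsf{om}}<C_{\mathsf{my}}<C_{\mathsf J}$. For $\tau=0$ we have $C_{\mathsf{om}}=\max\{0,\frac12\log\frac PN\}$, and the critical region is

$$\max\Big\{\frac{P^2}{P+\sigma^2},\ \frac{P+\sigma^2}4\Big\}<N<P+\sigma^2 .$$

### C. List-decoding problem

In a list code the decoder outputs a set of messages, and errs if $M$ is not in the set. The following standard reduction [5], [9] lets us design list codes only. Let $q$ be a prime with $n^3\le q\le2n^3$.

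**Proposition 1.** A list code with $q^{\ell+1}$ messages, list size $n$ and error $\epsilon$ yields a code with $q^\ell$ messages, a key set $q^2$ times as large, and error at most $\epsilon+n\ell/q$. Deterministic codes remain deterministic.

*Proof.* Append a uniform pair $(r,r')\in\mathbb F_q^2$ to the key. To send $w\in\mathbb F_q^\ell$, encode $(w,t)$ with $t=r'+\sum_{i=1}^\ell w_ir^i$. The decoder keeps the list entries that satisfy this equation. The pair $(w,t)$ is uniform, and this pair and the list are jointly independent of $r$. A wrong entry $(w',t')$ survives only if $r$ is a root of the nonzero polynomial $\sum_i(w_i'-w_i)r^i-(t'-t)$. This has probability at most $\ell/q$. ∎

## III. Deterministic Encoding

### A. Two-Layer Scheme

A short key cannot hide the whole codeword, but it can hide a component of small power $Q\in[0,P]$. As with the orthogonal transform of [10], each key value gives that component an independent, uniformly random direction.

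*Codebook Generation:* Let $\theta=1-n^{-1/4}$. For $m\in\mathcal M$ and $k\in\mathcal K$, draw independently

$$u_m\sim\mathcal N(0,\theta(P-Q)I),\qquad v_{m,k}\sim\mathcal N(0,\theta QI).$$

The codebook is public.

*Encoding:* Send $u_m+v_{m,k}$. If this vector violates the power constraint, send $0$.

*Decoding:* Let $\Pi_{m,k}$ be the orthogonal projection onto the span of $u_m$ and $v_{m,k}$, and fix $R'>R$. Given $y\ne0$ and $k$, list all $m$ with

$$|\Pi_{m,k}\,y|^2\ge(1-e^{-2R'})|y|^2. \tag{2}$$

For $y=0$ the list is empty. Then apply Proposition 1.

The next lemma says that, when the hidden component has enough possible values, no jamming vector can correlate with its linear estimation error. It is proved in Appendix A by the method of [10], [11]. A related property underlies the myopic list decoding of [9].

**Lemma 1.** Fix $Q,\delta,\eta>0$ and put $I_Q=\frac12\log(1+Q/\sigma^2)$. Draw $v_1,\dots,v_T$ independently from $\mathcal N(0,\theta QI)$, where $T\ge e^{n(I_Q+\eta)}$. Let $J$ be uniform on $\{1,\dots,T\}$, let $Z'=v_J+W_1$, and let $c=\theta Q/(\theta Q+\sigma^2)$. Then

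$$\mathbb E\ \sup_{s(\cdot)}\ \mathbb P\big[\,|\langle v_J-cZ',s(Z')\rangle|>n\delta\ \big|\ v_1,\dots,v_T\big]\to0,$$

where the supremum is over all maps with $|s(\cdot)|^2\le nN$.

To state the rate of the scheme, put

$$A(a,b)=(1-b)^2(P-Q)+(1-a)^2Q,\qquad B(a,b)=N+\tau^2-b^2(P-Q)-a^2Q .$$

Let $\gamma(Q)$ be the largest $\gamma\ge0$ such that $A\ge\gamma B$ for all real $a,b$ with

$$b^2(P-Q)+a^2(Q+\sigma^2)\le N. \tag{3}$$

Let $R(Q)=\frac12\log(1+\gamma(Q))$. Then $R(0)=C_{\mathsf{om}}$ and $R(P)=C_{\mathsf{my}}$. The following theorem is proved in Appendix B.

**Theorem 1 (Two-Layer Scheme).** A rate $R>0$ is achievable by deterministic codes with $|\mathcal K|=O(n^6e^{nR_{\mathsf K}})$ in each of the following cases:

1. $R<C_{\mathsf{om}}$ and $R_{\mathsf K}=0$;
2. $R<C_{\mathsf{my}}$ and $R+R_{\mathsf K}>C_{\mathsf J}$;
3. $R<R(Q)$ and $R_{\mathsf K}>\frac12\log(1+Q/\sigma^2)$ for some $Q\in(0,P)$.

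If $C_{\mathsf{om}}<C_{\mathsf{my}}$, there is a constant $c_0>0$ with $R(Q)\ge C_{\mathsf{om}}+c_0Q$ for all $Q\in(0,P)$.

In (3), $b$ and $a$ are the fractions of the two layers that the jammer cancels. Cancelling the hidden layer costs an extra $a^2\sigma^2$, because the jammer must transmit its own observation noise along with it.

### B. Outer Bound

For a given code, let $X_s=X+\sqrt s\,G$ with $G$ an independent standard Gaussian vector, and let

$$D_n(s)=\tfrac1n\,\mathbb E\big|X-\mathbb E[X|X_s]\big|^2 .$$

Thus $D_n(\sigma^2)$ is the jammer's distortion when it estimates the codeword without the key. The next lemma, proved in Appendix C, bounds this distortion for every reliable code.

**Lemma 2.** Consider codes with vanishing error, rates tending to $R$, and key rate at most $R_{\mathsf K}$. Then $R\le C_{\mathsf{my}}$. If $\nu_{\mathsf{my}}<\infty$, then for $0<s<\nu_{\mathsf{my}}$,

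$$\limsup_{n\to\infty}D_n(s)\le\frac{1-e^{-2\rho}}{1/s-1/\nu_{\mathsf{my}}}, \tag{4}$$

where $\rho=R_{\mathsf K}$ for deterministic codes, and $\rho=R_{\mathsf K}+(\nu_{\mathsf{my}}/s-1)(C_{\mathsf{my}}-R)$ for stochastic codes.

A jammer with small distortion can cancel its estimate instead of its observation. For $0<C_{\mathsf{my}}<C_{\mathsf J}$, that is, $\sigma^2<\nu_{\mathsf{my}}<\infty$, define

$$\bar D(\rho)=\frac{1-e^{-2\rho}}{1/\sigma^2-1/\nu_{\mathsf{my}}},\qquad F(D)=\inf_{\substack{0\le b\le1\\ b^2P<N}}\frac12\log\Big(1+\frac{(1-b)^2P+b(2-b)D}{N+\tau^2-b^2P}\Big).$$

The function $F$ is nondecreasing, and $F(D)\to F(0)=C_{\mathsf{om}}$ as $D\downarrow0$. The following theorem is proved in Appendix D.

**Theorem 2 (Outer Bound).** Suppose $0<C_{\mathsf{my}}<C_{\mathsf J}$. Then

$$C_{\mathsf d}(R_{\mathsf K})\le F\big(\bar D(R_{\mathsf K})\big).$$

Moreover, every pair achievable by stochastic codes satisfies

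$$R\le F\Big(\bar D\big(R_{\mathsf K}+(\nu_{\mathsf{my}}/\sigma^2-1)(C_{\mathsf{my}}-R)\big)\Big). \tag{5}$$

At key rate zero the inner and outer bounds meet.

**Theorem 3 (Short-Key Capacity).** For all $P,N,\sigma^2>0$ and $\tau^2\ge0$,

$$C_{\mathsf d}(0)=\begin{cases}C_{\mathsf{my}},&C_{\mathsf{my}}\ge C_{\mathsf J},\\ C_{\mathsf{om}},&C_{\mathsf{my}}<C_{\mathsf J}.\end{cases}$$

If $C_{\mathsf{my}}\ne C_{\mathsf J}$, then $O(\log n)$ key bits suffice.

*Proof.* Lemma 2 gives $C_{\mathsf d}(0)\le C_{\mathsf{my}}$. If $C_{\mathsf{my}}>C_{\mathsf J}$, apply case 2 of Theorem 1 with $R_{\mathsf K}=0$. If $C_{\mathsf{my}}=C_{\mathsf J}$, apply it with $R_{\mathsf K}\downarrow0$ and use closedness. If $0<C_{\mathsf{my}}<C_{\mathsf J}$, Theorem 2 gives $C_{\mathsf d}(0)\le F(0)=C_{\mathsf{om}}$, which case 1 achieves. If $C_{\mathsf{my}}=0$, both sides vanish. ∎

*Remark 1.* The outer bounds use reliability only through Fano's inequality, so they also hold for lists of size $e^{o(n)}$. The logarithmic key is used only in Proposition 1. Hence, for $C_{\mathsf{my}}\ne C_{\mathsf J}$, Theorem 3 also gives the list-decoding capacity of deterministic codes with no key, for any subexponential list size of at least $n$.

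*Remark 2.* The capacity is discontinuous. Take $P=1$, $\sigma^2=3$ and $\tau=0$. At $N=1$ we have $C_{\mathsf d}(0)=\frac12\log\frac43$, about $0.21$ bit. For every $N>1$ we have $C_{\mathsf d}(0)=0$, although $C_{\mathsf{my}}>0$ for all $N<4$.

## IV. Stochastic Encoding

### A. Pulse-based Scheme

With private randomness, knowing the message no longer means knowing the codeword. We let the message select the positions of rare, strong noise pulses. The jammer can cancel a pulse only up to its estimation error, whose variance is close to $\sigma^2$. To disguise the positions, it must then add noise of that variance almost everywhere else.

Message-dependent noise variances were used for authentication by Graves *et al.* [13]. A separation between stochastic and deterministic encoders against delayed erasure jammers appears in [14].

*Codebook Generation:* Fix $P'<P$ and $p\in(0,1)$. Draw patterns $u_m\in\{0,1\}^n$ with independent Bernoulli$(p)$ entries.

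*Encoding:* Send a fresh $\mathcal N(0,P'/p)$ sample where $u_{m,i}=1$, and $0$ elsewhere. If the power constraint is violated, send the zero vector.

*Decoding:* Fix $\Gamma,\eta>0$ and let $g(y)=\min\{y^2,\Gamma\}$. List all $m$ with

$$L(u_m,y):=\frac1n\sum_{i=1}^n\frac{u_{m,i}-p}{p}\,g(y_i)\ge3\eta .$$

Then apply Proposition 1.

The following theorem is proved in Appendix E.

**Theorem 4 (Pulse-based Scheme).** If $N<P+\sigma^2$, stochastic codes with $O(\log n)$ key bits achieve a positive rate. Hence $C_{\mathsf s}(0)>0$ if and only if $C_{\mathsf{my}}>0$.

In the example of Remark 2, this gives $C_{\mathsf s}(0)>0=C_{\mathsf d}(0)$ for all $1<N<4$.

### B. Outer Bound

Theorem 4 might suggest that private randomness can replace the key altogether. At the top rate, it cannot replace any of it. The following theorem is proved in Appendix F.

**Theorem 5 (Outer Bound at the Top Rate).** For critical parameters, $R_{\mathsf K}<C_{\mathsf J}-C_{\mathsf{my}}$ implies $C_{\mathsf s}(R_{\mathsf K})<C_{\mathsf{my}}$.

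The attack behind Theorem 2 is too crude for this purpose, because the jammer's estimate may be only slightly better than the linear one. We instead perturb the optimal linear attack in the direction of a smoothed conditional mean. To first order, the jammer's gain is proportional to the amount by which its distortion falls below the Gaussian value.

**Theorem 6 (Minimum Key Rate).** For both deterministic and stochastic codes, the least $R_{\mathsf K}$ for which $(C_{\mathsf{my}},R_{\mathsf K})$ is achievable is

$$R_{\mathsf K}^*=\begin{cases}C_{\mathsf J}-C_{\mathsf{my}},&\text{if }C_{\mathsf{om}}<C_{\mathsf{my}}<C_{\mathsf J},\\0,&\text{otherwise.}\end{cases}$$

*Proof.* Sufficiency follows from cases 1 and 2 of Theorem 1 and closedness. Necessity is Theorem 5. ∎

*Remark 3.* For critical parameters with $\tau=0$,

$$R_{\mathsf K}^*=\frac12\log\frac N{N+P-2\alpha P}.$$

For $P=1$, $\sigma^2=3$ and $N=2$, the capacity $C_{\mathsf{my}}$ is about $0.040$ bit per symbol. Attaining it takes about $0.167$ bit of key per symbol, more than four times the message rate.

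## V. Concluding Remarks

We determined the short-key capacity of deterministic codes against a myopic Gaussian jammer, and the minimum key rate with which any code can attain the unlimited-key capacity. Both answers have the form of the alternative found in [10]. If the message and key together exceed what the jammer's channel can carry, the codeword can be made to look Gaussian to the jammer. Otherwise a code operating at the top rate necessarily reveals structure that the jammer can estimate.

Two quantities in the critical region are bounded here but not determined. For $0<R_{\mathsf K}<R^*_{\mathsf K}$ we have shown that

$$C_{\mathsf{om}}<C_{\mathsf d}(R_{\mathsf K})\le C_{\mathsf s}(R_{\mathsf K})<C_{\mathsf{my}},$$

and the exact curves remain open. So does the exact value of $C_{\mathsf s}(0)$, which lies strictly between $0$ and $C_{\mathsf{my}}$.

## Appendix A: Proof of Lemma 1

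We use the following Chernoff bound [11]. If $\xi_1,\dots,\xi_T$ are i.i.d. in $[0,\beta]$ with mean $\mu$, then

$$\mathbb P\Big[\sum_j\xi_j>t\Big]\le(eT\mu/t)^{t/\beta}. \tag{6}$$

Let $p(z|v)$ be the $\mathcal N(v,\sigma^2I)$ density, and let $p(z)$ be the $\mathcal N(0,(\theta Q+\sigma^2)I)$ density. Put $\beta=e^{n(I_Q+\eta/2)}$. Call $(v,z)$ *typical* if

$$p(z|v)\le\beta p(z)\quad\text{and}\quad|v-cz|^2\le nQ.$$

Averaged over the codebook, $(v_J,Z')$ has i.i.d. Gaussian coordinates. It is therefore typical with probability tending to one.

Let $\mathcal S$ be a net inside the ball $\{|s|^2\le nN\}$ with mesh $\delta\sqrt n/(2\sqrt Q)$ and at most $(1+4\sqrt{NQ}/\delta)^n$ points. If $(v,z)$ is typical and $|\langle v-cz,s\rangle|>n\delta$, then the net point $s'$ nearest to $s$ satisfies $|\langle v-cz,s'\rangle|>n\delta/2$. Define

$$\xi_j(z,s')=\frac{p(z|v_j)}{p(z)}\,\mathbf 1\big\{(v_j,z)\text{ typical},\ |\langle v_j-cz,s'\rangle|>n\delta/2\big\}.$$

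For every map $s(\cdot)$, the probability that $(v_J,Z')$ is typical and the event of the lemma occurs is at most

$$\int p(z)\max_{s'\in\mathcal S}\frac1T\sum_j\xi_j(z,s')\,dz. \tag{7}$$

Fix $z$ and $s'$. The variables $\xi_j$ are i.i.d. in $[0,\beta]$. Weighting the law of $v_j$ by $p(z|v_j)/p(z)$ gives the Gaussian posterior, which has mean $cz$ and covariance at most $QI$. Chebyshev's inequality then gives $\mu\le4QN/(n\delta^2)$.

Fix $\epsilon>0$. For large $n$, (6) shows that $\frac1T\sum_j\xi_j$ exceeds $\epsilon$ with probability at most $\exp(-\epsilon e^{n\eta/2})$. The expectation of (7) is therefore at most

$$\epsilon+\beta|\mathcal S|\exp(-\epsilon e^{n\eta/2}),$$

which tends to $\epsilon$. Since $\epsilon$ is arbitrary, the lemma follows. ∎

## Appendix B: Proof of Theorem 1

Take $Q=0$ in case 1 and $Q=P$ in case 2. In all three cases choose $R<R''<R'<R(Q)$. Let $|\mathcal M|$ be the largest power of $q$ not exceeding $e^{nR}$, and let $|\mathcal K|=\lceil e^{nR_{\mathsf K}}\rceil$.

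*List size.* The span of $u_m$ and $v_{m,k}$ is a uniformly random plane or line. The squared projection of a fixed unit vector on a uniform plane has the $\mathrm{Beta}(1,\frac{n-2}2)$ law, and a uniform line can be placed inside a uniform plane. Hence, for a unit vector $y$,

$$\mathbb P\big[|\Pi_{m,k}y|^2\ge1-e^{-2R''}\big]\le e^{-(n-2)R''}.$$

For fixed $k$ these events are independent over $m$. The probability that $n$ of them occur is at most $(e^{nR-(n-2)R''})^n=e^{-\Omega(n^2)}$.

Take a union bound over the keys and over a net of the unit sphere with mesh $\sqrt{1-e^{-2R'}}-\sqrt{1-e^{-2R''}}$. There are $e^{O(n)}$ terms. So, with probability tending to one, every list defined by (2) has fewer than $n$ entries.

*The transmitted message is listed.* The power constraint fails with vanishing probability, so we may analyze the unclipped codeword $X=u+v$. Let $Z'=Z-u=v+W_1$ and fix $\delta>0$. Consider the following conditions:

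- The Gram matrix of $(u,v,W_1,W_2)$, divided by $n$, is entrywise within $\delta$ of $\mathrm{diag}(P-Q,Q,\sigma^2,\tau^2)$.
- $|\langle S,W_2\rangle|\le n\delta$.
- If $Q>0$, then $|\langle v-cZ',S\rangle|\le n\delta$.

For each condition, the failure probability, maximized over jammers and then averaged over codebooks, tends to zero. For the first this is the law of large numbers. For the second it is Chebyshev's inequality, since $W_2$ is independent of $S$. For the third it is Lemma 1. In case 2 we apply the lemma to all the vectors $v_{m,k}$. In case 3 we reveal $m$ to the jammer and apply it to $\{v_{m,k}\}_{k\in\mathcal K}$. A randomized jammer is a mixture of deterministic ones.

Assume the three conditions. Set

$$a=-\frac{\langle S,v\rangle}{nQ},\qquad b=-\frac{\langle S,u\rangle}{n(P-Q)},$$

with $a=0$ if $Q=0$ and $b=0$ if $Q=P$. These numbers are bounded. When $Q>0$, the third condition gives $\langle S,Z'\rangle/n=-a(Q+\sigma^2)+O(\delta)$ for large $n$. The vectors $u$ and $Z'$ are nearly orthogonal, so Bessel's inequality gives (3) up to an error $O(\delta)$. Expanding $Y=u+v+S+W_2$ gives

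$$\tfrac1n|\Pi_{M,K}Y|^2=A(a,b)+O(\delta),\qquad\tfrac1n|Y|^2\le A(a,b)+B(a,b)+O(\delta).$$

We claim that $A>0$ on the set (3). On that set $B\ge a^2\sigma^2+\tau^2$. Since $\gamma(Q)>0$, the equality $A=0$ would force $B=0$, and hence $a=\tau=0$. It would then force $Q=0$, $b=1$ and $N=P$. For those parameters $\gamma(0)=0$, a contradiction.

By compactness, for small enough $\delta$ the ratio $|\Pi_{M,K}Y|^2/|Y|^2$ exceeds any fixed number below $\gamma(Q)/(1+\gamma(Q))=1-e^{-2R(Q)}$. Thus (2) holds for the transmitted message.

Some codebook therefore has list size at most $n$ and vanishing error. Proposition 1 completes the three cases.

*Growth of $R(Q)$.* Suppose $\gamma(0)<\gamma(P)$. Put $\lambda=Q/P\in(0,1)$, $t=(1-\lambda)b+\lambda a$, and

$$\phi(t)=P(1-t)^2-\gamma(0)(N+\tau^2-Pt^2).$$

Condition (3) implies $Pt^2+\sigma^2a^2\le N$, and hence $\phi(t)\ge0$. Since $\phi$ is a quadratic with leading coefficient at least $P$,

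$$A-\gamma(0)B=(1-\lambda)\phi(b)+\lambda\phi(a)\ge\phi(t)+P\lambda(1-\lambda)(a-b)^2\ge\lambda\big[\phi(t)+P(a-t)^2\big].$$

On the compact set $\{Pt^2+\sigma^2a^2\le N\}$, the bracket could vanish only at a point with $a=t$, and so with $|t|\le\alpha$. At such a point

$$\phi(t)\ge(\gamma(P)-\gamma(0))(N+\tau^2-Pt^2)>0.$$

The bracket is therefore at least some $c_1>0$ that does not depend on $Q$. Since $B\le N+\tau^2$, we obtain $\gamma(Q)\ge\gamma(0)+c_1\lambda/(N+\tau^2)$. This gives the last claim. ∎

## Appendix C: Proof of Lemma 2

Call a sequence of attacks *admissible* if $S$ is generated from $Z$ and $\mathbb P[|S|^2>nN]\to0$. Replacing $S$ by $0$ on this event gives a legal jammer, so the error vanishes under every admissible attack. Fano's inequality and the Markov chain $(M,K)\to X\to Y$ give

$$nR-o(n)\le I(M;Y|K)\le I(M,K;Y)\le I(X;Y). \tag{8}$$

*Step 1: the linear attack of [7], [9].* Fix $0<s'<\nu_{\mathsf{my}}$. By the definition of $\nu_{\mathsf{my}}$, there are $a\in[0,1)$ and $w>0$ with

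$$a^2(P+\sigma^2)+w<N,\qquad\frac{a^2\sigma^2+w+\tau^2}{(1-a)^2}\ge s'.$$

The attack $S=-aZ+\sqrt w\,G$ is admissible. Under it, $Y/(1-a)$ is $X$ plus independent Gaussian noise of variance at least $s'$. By (8) and data processing,

$$R-o(1)\le\tfrac1nI(M,K;X_{s'})\le\tfrac1nI(X;X_{s'})\le\tfrac12\log\Big(1+\frac{\mathbb E|X|^2}{ns'}\Big). \tag{9}$$

Letting $s'\uparrow\nu_{\mathsf{my}}$ gives $R\le C_{\mathsf{my}}$.

*Step 2: paying for the key.* Put $i(s)=\frac1nI(X;X_s)$ and $j(s)=\frac1nI(X;X_s|M,K)$, so that

$$i(s)=\tfrac1nI(M,K;X_s)+j(s).$$

We use two published facts, valid for any bounded random vector $X$.

- The I-MMSE relation [15] states that $i'(s)=-D_n(s)/(2s^2)$. In particular, $i$ is a concave function of $1/s$ that vanishes at $1/s=0$.
- Costa's inequality [16] states that the entropy power $\frac1{2\pi e}e^{2h(X_s)/n}=s\,e^{2i(s)}$ is concave in $s$.

Let $s<s'<\nu_{\mathsf{my}}$. We have $\frac1nI(M,K;X_s)\le\frac1nH(M,K)\le R+R_{\mathsf K}+o(1)$. With (9), this gives

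$$i(s)-i(s')\le R_{\mathsf K}+j(s)-j(s')+o(1). \tag{10}$$

For deterministic codes $j=0$. For stochastic codes, apply the first fact conditionally on $(M,K)$ to get $j(s)\le(s'/s)j(s')$. By (9), $j(s')\le\frac12\log(1+P/s')-R+o(1)$. Hence

$$j(s)-j(s')\le\Big(\frac{s'}s-1\Big)\Big(\tfrac12\log(1+P/s')-R\Big)+o(1). \tag{11}$$

*Step 3: from information to distortion.* The derivative of $se^{2i(s)}$ is $e^{2i(s)}(1-D_n(s)/s)$. A concave function lies below its tangent, so

$$s'e^{2i(s')}\le e^{2i(s)}\big[s'-(s'-s)D_n(s)/s\big].$$

Equivalently,

$$D_n(s)\Big(\frac1s-\frac1{s'}\Big)\le1-e^{-2(i(s)-i(s'))}.$$

Insert (10), and also (11) for stochastic codes. Letting $n\to\infty$ and then $s'\uparrow\nu_{\mathsf{my}}$ gives (4). ∎

## Appendix D: Proof of Theorem 2

Pass to a subsequence along which the rates converge. They are bounded, by Fano's inequality under the linear attack. The right-hand sides of both bounds are nonincreasing in $R$, so we may take $R$ to be the limit.

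Let $\hat X=\mathbb E[X|Z]$, and note that $|\hat X|^2\le nP$. For $b\in[0,1]$ and $w>0$ with $b^2P+w<N$, the attack $S=-b\hat X+\sqrt w\,G$ is admissible. Under it, $Y$ equals $X-b\hat X$ plus Gaussian noise of variance $w+\tau^2$ that is independent of $(X,Z)$. By orthogonality of $\hat X$ and $X-\hat X$,

$$\tfrac1n\mathbb E|X-b\hat X|^2\le(1-b)^2P+b(2-b)D_n(\sigma^2).$$

Since $I(X;Y)\le I(X-b\hat X;Y)$, inequality (8) gives

$$R\le\frac12\log\Big(1+\frac{(1-b)^2P+b(2-b)D_n(\sigma^2)}{w+\tau^2}\Big)+o(1).$$

Apply (4) with $s=\sigma^2$, let $w\uparrow N-b^2P$, and take the infimum over $b$. ∎

## Appendix E: Proof of Theorem 4

*Choice of parameters.* Put $V=P'/p$, $D=V\sigma^2/(V+\sigma^2)$ and $\kappa=(1-p)/p$. As $p\to0$,

$$E:=p(1-p)(V-D)+(1-p)D\ \to\ P'+\sigma^2 .$$

We can therefore fix $P'<P$ and $p$ with $E>N$.

At a pulse position, given $Z_i=z$, the input is Gaussian with mean $\hat x(z)=Vz/(V+\sigma^2)$ and variance $D$. Let $\zeta\sim\mathcal N(0,D+\tau^2)$, and define

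$$\varphi_\Gamma(z)=\inf_{t\in\mathbb R}\big\{t^2+\kappa\,\mathbb E\,g(\hat x(z)+t+\zeta)\big\}.$$

Without the truncation in $g$, the infimum equals

$$\varphi_\infty(z)=(1-p)\hat x(z)^2+\kappa(D+\tau^2).$$

For every $\Gamma$ the infimum may be restricted to the compact set $t^2\le\varphi_\infty(z)$. Dini's theorem thus gives $\varphi_\Gamma(z)\uparrow\varphi_\infty(z)$ as $\Gamma\to\infty$.

With $z\sim\mathcal N(0,V+\sigma^2)$, we have $p\,\mathbb E\varphi_\infty-(1-p)\tau^2=E$. By monotone convergence, we can fix $\Gamma<\infty$ and $\eta>0$ with

$$p\,\mathbb E\varphi_\Gamma-(1-p)\tau^2\ge N+4\eta. \tag{12}$$

*The transmitted message is listed.* Clipping has vanishing probability and may be ignored. Write $u=u_M$, and condition on the codebook, $M$, $Z$ and $S$. The outputs $Y_i$ are then independent. Let $\bar g_i$ be the conditional mean of $g(Y_i)$. Whatever the value of $S_i$,

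$$S_i^2+\frac{u_i-p}p\,\bar g_i\ \ge\ \begin{cases}\varphi_\Gamma(Z_i),&u_i=1,\\-\tau^2,&u_i=0.\end{cases}$$

The right-hand sides do not involve the jammer. Averaged over the codebook, they are bounded i.i.d. variables whose mean is the left side of (12). Summing over $i$ and using $|S|^2\le nN$ shows that the conditional mean of $L(u,Y)$ is at least $4\eta-o(1)$ with probability tending to one. Its conditional variance is at most $\Gamma^2/(np^2)$. Hence $L(u,Y)\ge3\eta$ with probability tending to one, uniformly over jammers.

*List size.* Round each $g(y_i)$ down to a multiple of $p\eta$. This changes $L$ by at most $\eta$ and leaves at most $(1+\Gamma/(p\eta))^n$ possible vectors. For a fixed rounded vector, Hoeffding's inequality shows that a random pattern scores at least $2\eta$ with probability at most $e^{-nR_0}$, where $R_0=8\eta^2p^2/\Gamma^2$.

For $R<R_0$, the probability that $n$ patterns do so is at most $e^{-n^2(R_0-R)}$. A union bound over the rounded vectors shows that, with probability tending to one, all lists have fewer than $n$ entries.

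Proposition 1 now achieves every $R<R_0$. The converse for $N\ge P+\sigma^2$ is the bound $R\le C_{\mathsf{my}}=0$ of Lemma 2. ∎

## Appendix F: Proof of Theorem 5

Suppose, to the contrary, that there are stochastic codes with vanishing error, rates tending to $C_{\mathsf{my}}$, and key rate at most $R_{\mathsf K}<C_{\mathsf J}-C_{\mathsf{my}}$. We construct an admissible attack that violates (8).

*Step 1: the distortion is below the Gaussian value.* Choose $s\in(\sigma^2,\nu_{\mathsf{my}})$ with $R_{\mathsf K}<\frac12\log(1+P/s)-C_{\mathsf{my}}$. Since $R=C_{\mathsf{my}}$, Lemma 2 applies with $\rho=R_{\mathsf K}$. Along a subsequence, $D_n(s)\to D$ with

$$D<\frac{1-\frac{1+P/\nu_{\mathsf{my}}}{1+P/s}}{1/s-1/\nu_{\mathsf{my}}}=\frac{Ps}{P+s}.$$

Consequently,

$$\Delta:=\frac{P-D-PD/s}{P+\sigma^2}>0 .$$

Letting $s'\uparrow\nu_{\mathsf{my}}$ in (9) shows that $\mathbb E|X|^2/n\to P$. Since $|X|^2\le nP$, the following limits hold in $L^1$:

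$$|X|^2/n\to P,\qquad\langle X,Z\rangle/n\to P,\qquad|Z|^2/n\to P+\sigma^2. \tag{13}$$

*Step 2: a smooth estimator.* Let $\psi(x)=\mathbb E[X|X_s=x]$. Put $d=s-\sigma^2>0$ and

$$f(z)=\mathbb E\,\psi(z+\sqrt d\,G).$$

Then $|f(z)|^2\le nP$. Differentiating the posterior mean gives $\nabla\psi(x)=\mathrm{Cov}(X|X_s=x)/s$. The pair $(X,Z+\sqrt d\,G)$ has the law of $(X,X_s)$. So $\nabla f$ is symmetric and positive semidefinite, and

$$\mathbb E\,\mathrm{tr}\,\nabla f(Z)=nD_n(s)/s. \tag{14}$$

Gaussian integration by parts gives $\nabla f(z)=\mathbb E[\psi(z+\sqrt d\,G)G^{\mathsf T}]/\sqrt d$. The coordinates of $G$ are orthonormal in $L^2$, so Bessel's inequality yields

$$\|\nabla f(z)\|_{\mathrm F}^2\le nP/d. \tag{15}$$

Moreover, $\mathbb E\langle X,f(Z)\rangle=\mathbb E|X|^2-nD_n(s)$. A second integration by parts gives $\mathbb E\langle W_1,f(Z)\rangle=\sigma^2\,\mathbb E\,\mathrm{tr}\,\nabla f(Z)$. Put

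$$\omega_0=\frac{\langle Z,f(Z)\rangle}{n(P+\sigma^2)}.$$

Then $\mathbb E\omega_0\to\bar\omega:=(P-D+\sigma^2D/s)/(P+\sigma^2)$. Direct calculation gives

$$\bar\omega-D/s=\Delta,\qquad P-D-P\bar\omega=\sigma^2\Delta. \tag{16}$$

*Step 3: the attack.* Fix a small $\epsilon>0$ with $1/\epsilon$ an integer. Let $\omega$ be the point of $\epsilon\mathbb Z\cap[-1,1]$ nearest to $\omega_0$. The jammer sends

$$S=-\chi T,\qquad T=Z+\epsilon f(Z),\qquad\chi=\alpha\,e^{-\epsilon\omega-2\epsilon^2}.$$

Below, $o(1)$ denotes terms that tend to zero in $L^1$ as $n\to\infty$ with $\epsilon$ fixed. The constants in $O(\epsilon^2)$ do not depend on $n$.

We have $|\omega_0|\le\sqrt P\,|Z|/(\sqrt n(P+\sigma^2))$. By (13), this bound tends to $\sqrt{P/(P+\sigma^2)}<1$. Hence $|\omega-\omega_0|\le\epsilon+o(1)$, and

$$|T|^2/n\le(P+\sigma^2)(1+2\epsilon\omega+3\epsilon^2)+o(1).$$

Since $1+x\le e^x$ and $\alpha^2(P+\sigma^2)=N$, it follows that $|S|^2/n\le Ne^{-\epsilon^2}+o(1)$. The attack is therefore admissible.

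*Step 4: the output power.* Put

$$V_0=\alpha^2\sigma^2+\tau^2,\qquad V_1=(1-\alpha)^2P+V_0=P+N+\tau^2-2\alpha P .$$

Since $\nu_{\mathsf{my}}=\nu(\alpha)$, we have $C_{\mathsf{my}}=\frac12\log(V_1/V_0)$. Use $\chi=\alpha(1-\epsilon\omega)+O(\epsilon^2)$ and $|\langle X,f(Z)\rangle|\le nP$, together with (13) and (16). This gives

$$\tfrac1n\mathbb E[\chi\langle X,T\rangle]=\alpha\big[P+\epsilon(P-D-P\bar\omega)\big]+O(\epsilon^2)+o(1)=\alpha P+\epsilon\alpha\sigma^2\Delta+O(\epsilon^2)+o(1).$$

Therefore

$$\tfrac1n\mathbb E|Y|^2\le V_1-2\epsilon\alpha\sigma^2\Delta+O(\epsilon^2)+o(1). \tag{17}$$

*Step 5: the conditional entropy.* The map $z\mapsto z+\epsilon f(z)$ is smooth, and its Jacobian is symmetric and at least $I$. It is therefore injective. Change variables, and use $\log(1+x)\ge x-x^2/2$ for $x\ge0$ together with (14) and (15):

$$\begin{aligned}\tfrac1nh(T|X)&=\tfrac12\log(2\pi e\sigma^2)+\tfrac1n\mathbb E\log\det(I+\epsilon\nabla f(Z))\\&\ge\tfrac12\log(2\pi e\sigma^2)+\frac{\epsilon D_n(s)}s-\frac{\epsilon^2P}{2d}.\end{aligned}$$

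The scale $\chi$ is a function of $\omega$, which takes at most $2/\epsilon+1$ values. Hence

$$h(S|X)\ge h(S|X,\omega)=h(T|X,\omega)+n\,\mathbb E\log\chi\ge h(T|X)-\log(2/\epsilon+1)+n\,\mathbb E\log\chi .$$

By (16), this yields

$$\tfrac1nh(S|X)\ge\tfrac12\log(2\pi e\,\alpha^2\sigma^2)-\epsilon\Delta-O(\epsilon^2)-o(1).$$

The noise $W_2$ is independent of $(X,S)$. The entropy power inequality [17], applied for each value of $X$ and followed by Jensen's inequality, gives

$$e^{2h(Y|X)/n}\ge e^{2h(S|X)/n}+2\pi e\tau^2.$$

Thus

$$\tfrac1nh(Y|X)\ge\tfrac12\log\big(2\pi e(V_0-2\epsilon\alpha^2\sigma^2\Delta)\big)-O(\epsilon^2)-o(1). \tag{18}$$

*Step 6: the contradiction.* Bound $h(Y)$ by the entropy of a Gaussian vector with the power in (17), and subtract (18):

$$\tfrac1nI(X;Y)\le C_{\mathsf{my}}-\epsilon\,\alpha\sigma^2\Delta\,\frac{V_0-\alpha V_1}{V_0V_1}+O(\epsilon^2)+o(1).$$

Finally,

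$$V_0-\alpha V_1=(1-\alpha)(N+\tau^2-\alpha P),$$

which is positive by (1). For small enough $\epsilon$ we obtain $\limsup\frac1nI(X;Y)<C_{\mathsf{my}}$ along the chosen subsequence. This contradicts (8). ∎
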